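# On-shell mediator dark matter models beyond the keV electron recoil limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive new limits on the on-shell mediator dark matter model, $\chi\chi\to\phi\phi\to4\psi$, in which $\psi$ couples to the electron vector current. The electron loop also couples $\psi$ to the nuclear charge, with a logarithmic momentum dependence that no kinetic mixing can cancel. We prove a lower bound on the resulting xenon recoil cross section in terms of the measured charge radius. For a contact interaction, at the masses that best fitted the Xenon1T excess, the LZ WIMP search then gives $n_\psi\bar\sigma_{e\psi}<3.4\times10^{-47}\,{\rm cm}^{-1}$ even if the mixing is tuned to hide the signal. This is 900 times below the proposed value and ten times below an optimistic estimate of the present keV electron recoil reach. We further show that the hidden $U(1)$ realization of the model produces a relativistic $\psi$ line about 250 times brighter than the cascade. Borexino data then give $n_\psi\bar\sigma_{e\psi}<1.2\times10^{-47}\,{\rm cm}^{-1}$, and this second method extends to lighter $\psi$ and to MeV mediators.

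***Introduction:—*** In 2020 the Xenon1T experiment found 285 electron recoils between 1 and 7 keV in 0.65 tonne-years, where $232\pm15$ were expected [1]. Fast dark sector particles were among the proposed explanations [2, 3]. Du *et al.* [3] obtained them from dark matter (DM) annihilation into on-shell mediators, and fitted the excess with $n_\psi\bar\sigma_{e\psi}=10^{-43.5}\,{\rm cm}^{-1}$. Here $n_\psi$ is the density of the fast particle $\psi$ and $\bar\sigma_{e\psi}$ is its cross section on electrons. XENONnT [4] and LZ [5] have since seen no excess, so their keV spectra now limit this product. Such limits are restricted by backgrounds and depend on the atomic ionization factor [6]. The model itself remains in use, most recently for a high energy nuclear recoil in LZ [7].

Nuclear recoil searches have far less background. Kopp *et al.* [8] showed that DM coupled to the lepton vector current scatters on nuclei at one loop (see also [9]). The size of this amplitude depends on the ultraviolet completion, and a tree-level kinetic mixing can be chosen to suppress it [10, 11]. A limit computed in one completion therefore does not bound $\bar\sigma_{e\psi}$ in general.

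In this paper, we minimize the nuclear recoil rate over this freedom and show that the minimum is large enough to supersede the keV electron data. Minimization over interfering couplings has been used for nucleon operators [12], and sum rules have been used to bound electron recoil rates from above [13]. We are not aware of an earlier lower bound on the nuclear rate at fixed $\bar\sigma_{e\psi}$. We also obtain an independent limit on the hidden $U(1)$ realization of Ref. [3], following the idea of searching for boosted DM in neutrino detectors [14].

***On-shell mediator model:—*** We take the process $\chi\chi\to\phi\phi\to4\psi$ with $m_\chi>m_\phi>2m_\psi$ and isotropic $\phi$ decays [3]. The flux $\Phi_\psi$ is uniform in energy between

$$E_\pm=\frac{m_\chi}{2}(1\pm xy),\qquad x=\sqrt{1-\frac{m_\phi^2}{m_\chi^2}},\qquad y=\sqrt{1-\frac{4m_\psi^2}{m_\phi^2}}. \tag{1}$$

The endpoint velocities are $v_\pm=|x\pm y|/(1\pm xy)$, with momenta $p_\pm$. Since $dn_\psi=d\Phi_\psi/v$ and $dE/v=dp$,

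$$\Phi_\psi=n_\psi\frac{E_+-E_-}{p_+-p_-}=n_\psi\max(x,y). \tag{2}$$

Our reference point is the best fit of Ref. [3]: $m_\psi=0.99$ GeV, $m_\phi=2m_\psi+0.1$ MeV and $m_\chi=m_\phi+9$ MeV. It has $x=0.095$, $y=0.010$, $0.085<v<0.105$ and $p_-\simeq85$ MeV. The benchmark normalization of Ref. [3] corresponds to $\Phi_\psi\bar\sigma_{e\psi}=9.0\times10^{-35}\,{\rm s}^{-1}$.

We take $\psi$ to be a Dirac fermion that scatters through a vector boson $V$,

$$\mathcal L=V_\mu\left(g_\psi\bar\psi\gamma^\mu\psi+g_e\bar e\gamma^\mu e+g_p\bar p\gamma^\mu p+g_n\bar n\gamma^\mu n\right). \tag{3}$$

A kinetic mixing of $V$ with the photon is removed by a shift of the photon field, which changes $g_e$ and $g_p$. We perform this shift at zero momentum transfer and leave $g_p$ and $g_n$ arbitrary. Equation (3) thus covers the electrophilic vector, the dark photon and any mixture of the two. For $m_V\gg\alpha m_e$, the electron cross section and the DM form factor are

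$$\bar\sigma_{e\psi}=\frac{G^2\mu_{e\psi}^2}{\pi}\le\frac{G^2m_e^2}{\pi},\qquad G=\frac{g_\psi g_e}{m_V^2},\qquad F(q)=\frac{m_V^2}{m_V^2+q^2}, \tag{4}$$

where $\mu_{e\psi}$ is the reduced mass. We first set $F=1$, as in Ref. [3], and restore $m_V$ in the Discussion.

***Electron recoil events:—*** We begin by estimating the best limit that the keV electron data can give. This estimate is used only for comparison. For $m_\psi\gg m_e$ the cross section per atom obeys [15]

$$\sigma_{\rm ER}\le\frac{\bar\sigma_{e\psi}}{4m_e^2v^2}\int dq^2\int_0^{qv}dE_R\,\frac{K(E_R,q)}{\alpha^2m_e}, \tag{5}$$

where $K$ is the atomic excitation factor and we have dropped the detector threshold.

In the impulse approximation, an electron with velocity component $w$ along $\mathbf q$ contributes $\delta(E_R-q^2/2m_e-qw)$ to $K/\alpha^2m_e$. Its contribution to Eq. (5) is $\bar\sigma_{e\psi}[(v-w)_+^2-(-w)_+^2]/v^2$, where $a_+=\max(a,0)$. Averaged over the sign of $w$, the bracket equals $v^2+w^2/2$ for $|w|<v$ and is smaller otherwise.

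The virial theorem and the total binding energy of xenon, 197 keV [16], give $\langle w^2\rangle/2=197\,{\rm keV}/(3Zm_e)=0.0024$ for $Z=54$. Hence

$$\sigma_{\rm ER}\lesssim Z\bar\sigma_{e\psi}\left(1+0.0024/v^2\right). \tag{6}$$

This is generous, since it counts every shell and every recoil energy.

The XENONnT background is 15.8 events/(tonne year keV) in 1.16 tonne-years [4]. Its statistical reach in 1–7 keV at 90% C.L. is $1.28\sqrt{15.8\times6/1.16}\simeq12$ events/(tonne year). Its published limit on a tritium component is 15 in the same units, and LZ has a similar sensitivity [5]. We take 10 events/(tonne year) and $N_T=4.59\times10^{27}$ atoms per tonne. At the reference point the reach is then

$$n_\psi\bar\sigma_{e\psi}\simeq3.5\times10^{-46}\ {\rm cm}^{-1}. \tag{7}$$

***Nuclear recoil events:—*** At nonzero momentum transfer, the electron loop regenerates the mixing between $V$ and the photon. To lowest order in $\alpha$ the proton coupling becomes $g_p-g_e(\alpha/3\pi)\ell(q)$, where [17]

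$$\ell(q)=6\int_0^1dz\,z(1-z)\ln\left[1+z(1-z)\frac{q^2}{m_e^2}\right]. \tag{8}$$

The coherent coupling of $\psi$ to an isotope with $N$ neutrons is therefore

$$G_A(q)=-G\,\frac{Z\alpha}{3\pi}F_A(q)\,[\ell(q)-c_A],\qquad c_A=\frac{3\pi}{\alpha}\,\frac{Zg_p+Ng_n}{Zg_e}, \tag{9}$$

where $F_A$ is the charge form factor. As is usual in direct detection, we use $F_A$ for the neutrons too. Loops of heavier particles are absorbed in $g_p$. Corrections to both approximations are evaluated in the Discussion.

For a nucleus of mass $M$, and a $\psi$ of energy $E$ and momentum $p$,

$$\frac{d\sigma_N}{dq^2}=\frac{G_A^2}{4\pi p^2}\left[E^2-\frac{q^2}{4}\left(1+\frac{2E}{M}\right)\right]\ge\frac{G_A^2m_\psi^2}{4\pi p^2}. \tag{10}$$

The inequality follows from $q\le2p_*$, where $p_*=p\,(1+2E/M+m_\psi^2/M^2)^{-1/2}$ is the center-of-mass momentum. Higher multipoles of the odd isotopes only add to the unpolarized cross section. We now bound $F_A$ and $\ell-c_A$ in turn.

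For the form factor, we assume only that the spherically averaged charge density is nonnegative. Then $F_A=\langle g(q^2r^2)\rangle$ with $g(s)=\sin\sqrt s/\sqrt s$. Consider the tangent to $g$ at a point $s_0\le7$. Since $g''=j_2(\sqrt s)/4s$ is positive for $s\le33$, the tangent lies below $g$ on $[0,33]$. Its slope is at most $g'(7)<-0.075$. For $s>33$ it is therefore less than $1-0.075\times26=-0.95$, whereas $g>-1/\sqrt{33}$. The tangent thus lies below $g$ for all $s\ge0$.

Choosing $s_0=q^2\langle r^2\rangle$ and averaging over the density gives

$$F_A\ge g(s_0)\ge1-\frac{s_0}{6}+\frac{s_0^2}{120}-\frac{s_0^3}{5040}\ge\left(1-\frac{s_0}{12}\right)^2, \tag{11}$$

where the last step is equivalent to $s_0\le7$. All natural xenon isotopes have charge radii below $r_c=4.80$ fm [18]. It follows that

$$F_A^2\ge(1-u)^4\quad{\rm for}\quad u\equiv\frac{q^2}{q_0^2}\le\frac7{12},\qquad q_0^2=\frac{12}{r_c^2}=(142.4\ {\rm MeV})^2. \tag{12}$$

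For the loop factor, we count recoils in a window $u_1\le u\le u_2$ with $u_1=0.07$, that is $q\ge q_1=37.7$ MeV. Differentiating Eq. (8) gives

$$\frac{d\ell}{d\ln q^2}=1-6\int_0^1\frac{dz\,z(1-z)\,m_e^2}{m_e^2+z(1-z)q^2}\ge1-\frac{6m_e^2}{q_1^2}\equiv\eta=0.9989. \tag{13}$$

This slope is fixed by the electron charge, so $c_A$ can cancel the amplitude at one recoil energy only.

Let $W(u)=(1-u)^4$, $t=\ln(u/u_1)$ and $I_k=\int_{u_1}^{u_2}du\,W\,t^k$. For any real function $f$,

$$\min_c\int du\,W\,(f-c)^2=\frac1{2I_0}\iint du\,du'\,W(u)W(u')\,[f(u)-f(u')]^2. \tag{14}$$

Equation (13) implies $|\ell(u)-\ell(u')|\ge\eta\,|t-t'|$. Applying Eq. (14) to $f=\ell$ and to $f=t$, we find for every $c_A$

$$\int_{u_1}^{u_2}du\,W\,(\ell-c_A)^2\ge\eta^2D,\qquad D=I_2-\frac{I_1^2}{I_0}. \tag{15}$$

Equations (4), (9), (10), (12) and (15) give our main result. If $p_*\ge p_{\min}\equiv q_0\sqrt{u_2}/2$, then for every isotope and for all $g_p$ and $g_n$, the cross section for a recoil in the window satisfies

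$$\boxed{\ \sigma_N\ge\kappa\,\bar\sigma_{e\psi}\,\frac{1-v^2}{v^2},\qquad\kappa=\left(\frac{Z\alpha\,\eta\,q_0}{6\pi m_e}\right)^2D=33.87\,D.\ } \tag{16}$$

The integrals are elementary. Define $L=\ln(u_2/u_1)$, $P_j(u)=\sum_{n=1}^5(-1)^{n-1}\binom4{n-1}u^n/n^j$ and $\Delta P_j=P_j(u_2)-P_j(u_1)$. Then

$$I_0=\Delta P_1,\qquad I_1=LP_1(u_2)-\Delta P_2,\qquad I_2=L^2P_1(u_2)-2LP_2(u_2)+2\Delta P_3. \tag{17}$$

The values for three windows are given in Table I.

**Table I.** The coefficient $\kappa$ in Eq. (16). Recoil energies refer to the mean xenon mass.

| $u_2$ | Recoil energy (keV) | $p_{\min}$ (MeV) | $I_0$ | $I_1$ | $I_2$ | $D$ | $\kappa$ |
|---|---|---|---|---|---|---|---|
| 0.14 | 5.8–11.6 | 27 | 0.045052 | 0.016602 | 0.007894 | 0.00178 | 0.060 |
| 0.28 | 5.8–23 | 38 | 0.100439 | 0.074167 | 0.069897 | 0.01513 | 0.51 |
| 0.56 | 5.8–46 | 54 | 0.135839 | 0.133258 | 0.169773 | 0.03905 | 1.32 |

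Equation (16) holds for each incident particle, so it applies to any production mechanism. Comparing it with the estimate (6), for $p_*\ge54$ MeV and $v\le0.105$, we obtain

$$\frac{\sigma_N}{\sigma_{\rm ER}}\gtrsim\frac{1.32\,(1-v^2)}{54\,(v^2+0.0024)}\ge1.8. \tag{18}$$

Even with the best cancellation, $\psi$ produces more nuclear recoils in the WIMP window than electron recoils at all energies.

For the box spectrum, the function $(1-v^2)/v^2=m_\psi^2/(E^2-m_\psi^2)$ is convex in $E$, and the mean energy is $m_\chi/2$. If the slowest $\psi$ has $p_*\ge p_{\min}$, Jensen's inequality gives the rate

$$R_N\ge N_T\,\Phi_\psi\bar\sigma_{e\psi}\,\kappa\,\frac{4m_\psi^2}{m_\chi^2-4m_\psi^2}. \tag{19}$$

The last factor is 108.5 at the reference point.

***Limits from LZ:—*** With 4.2 tonne-years, LZ excludes a spin-independent nucleon cross section of $2.2\times10^{-48}\,{\rm cm}^2$ at 90% C.L. for a 40 GeV WIMP [19]. We convert this limit to an event rate.

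The excluded WIMP has a density $n=7.5\times10^{-3}\,{\rm cm}^{-3}$, a xenon cross section $\sigma_A=4.1\times10^{-41}\,{\rm cm}^2$ and a reduced mass $\mu=30.1$ GeV. With $F_A^2\simeq e^{-q^2r_c^2/3}$, its total rate before any threshold or cut is

$$N_T\,n\,\sigma_Av_c\left\langle\frac{1-e^{-v^2/v_c^2}}{v/v_c}\right\rangle\le0.64\,N_T\,n\,\sigma_Av_c=1.0\ /({\rm tonne\ year}), \tag{20}$$

where $v_c=\sqrt3/(2\mu r_c)=354$ km/s.

We require the *detected* $\psi$ rate to be below this value, which allows 4.2 events. This is a counting recast and does not use the LZ likelihood. For comparison, a count of 3.4 events reproduces the exclusion curve of the first LZ run [12].

The LZ efficiency reaches 50% at 5.4 keV and stays above that value to beyond 50 keV [19, 20]. Our windows lie within 5.6–50 keV for every isotope, and we use a flat efficiency of 50%. Equation (19) then gives

$$\Phi_\psi\bar\sigma_{e\psi}<\frac{1.38\times10^{-35}\,{\rm s}^{-1}}{\kappa}\ \frac{m_\chi^2-4m_\psi^2}{4m_\psi^2}. \tag{21}$$

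At the reference point this is $9.6\times10^{-38}\,{\rm s}^{-1}$, or $n_\psi\bar\sigma_{e\psi}<3.4\times10^{-47}\,{\rm cm}^{-1}$. The normalization of Ref. [3] would have produced more than 3900 detected nuclear recoils in LZ.

By Eq. (18), the gain over the keV electron reach is a factor of 9 or more whenever $p_*\ge54$ MeV and $v\le0.105$. At the reference velocities this means $m_\psi\ge0.64$ GeV. The narrowest window in Table I still excludes the benchmark normalization down to $m_\psi=0.32$ GeV.

The minimum in Eq. (15) places the zero of the amplitude at $t\simeq I_1/I_0$, which is $\bar q=61.5$ MeV for the widest window. If the zero is instead at $q_z\ge q_1$, then $D$ is replaced by $D+I_0\ln^2(q_z^2/\bar q^2)$. For $q_z=1$ GeV the limit is stronger by a further factor of 109.

***Particle flux of $\psi$:—*** Reference [3] suggests a realization in which $\chi$ and $\psi$ are fermions with the same coupling $g_h$ to a hidden gauge boson $\phi$. The process $\chi\bar\chi\to\phi^*\to\psi\bar\psi$ was considered there only for $m_\phi>m_\chi$. However, it is also open for $m_\phi<m_\chi$, at the same order in $g_h$ as the cascade.

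For Dirac fermions, the standard tree-level $s$-wave cross sections are (see e.g. [21])

$$\langle\sigma v\rangle_{\phi\phi}=\frac{g_h^4}{4\pi m_\chi^2}\frac{x^3}{(1+x^2)^2},\qquad\langle\sigma v\rangle_{\psi\bar\psi}=\frac{g_h^4}{2\pi m_\chi^2}\frac{(2+\zeta)\sqrt{1-\zeta}}{(3+x^2)^2}, \tag{22}$$

where $\zeta=m_\psi^2/m_\chi^2<1/4$. A slow cascade requires small $x$, because $x\le v_+$. It is therefore suppressed by $x^3$, while the direct channel is not.

The direct channel gives two particles per annihilation, with Lorentz factor $\gamma=m_\chi/m_\psi>2$, and the cascade gives four. The coupling and the halo $J$-factor cancel in the ratio of fluxes. Since $(2+\zeta)\sqrt{1-\zeta}$ decreases with $\zeta$, and $(1+x^2)/(3+x^2)\ge1/3$,

$$\frac{\Phi_{\rm line}}{\Phi_\psi}=\frac{(2+\zeta)\sqrt{1-\zeta}\,(1+x^2)^2}{(3+x^2)^2\,x^3}\ge\frac{\sqrt3}{8x^3}. \tag{23}$$

The right side is 252 at the reference point.

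The line produces MeV electron recoils, for which atomic binding is negligible. With $\tau=E_R/2m_e$ and $\lambda=1+2\gamma m_e/m_\psi+m_e^2/m_\psi^2$,

$$\frac{d\sigma}{d\tau}=\frac{G^2m_e^2}{\pi}\,\frac{\gamma^2-\lambda\tau+2\tau^2m_e^2/m_\psi^2}{\gamma^2-1},\qquad0\le\tau\le\frac{\gamma^2-1}{\lambda}. \tag{24}$$

We consider $m_\psi\ge60$ MeV and $v_+\le0.3$. Then $2<\gamma<2.1$ and $\lambda<1.04$, so the interval $2\le\tau\le2.8$, or $2.04\le E_R\le2.86$ MeV, is kinematically allowed. The cross section in this interval is at least

$$\bar\sigma_{e\psi}\left[0.8-\frac{1.92\lambda-0.8}{\gamma^2-1}\right]\ge0.40\,\bar\sigma_{e\psi}. \tag{25}$$

Borexino has fitted its electron spectrum up to 2.93 MeV [22]. The reported components that extend into this interval are external $^{214}$Bi, external $^{208}$Tl and $^8$B neutrinos. Their rates, summed over all energies, are 1.9, 3.3 and 0.46 counts per day per 100 tonnes.

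We subtract no background and allow a signal of 10 in these units. This leaves room for the errors and for small cosmogenic contributions. With $3.307\times10^{31}$ electrons per 100 tonnes, we find $\Phi_{\rm line}\bar\sigma_{e\psi}<8.75\times10^{-36}\,{\rm s}^{-1}$.

We assume that the Earth attenuates the line no more than it does the slow cascade. Equations (2) and (23) then give

$$n_\psi\bar\sigma_{e\psi}<1.35\times10^{-45}\,x^2\ {\rm cm}^{-1}. \tag{26}$$

The scan of Ref. [3] has $m_\chi-m_\phi\ge1$ MeV and favors $v\lesssim0.1$. Since $x^2\simeq(m_\chi-m_\phi)/m_\psi$, this implies $m_\psi\gtrsim0.1$ GeV. Equation (26) therefore covers the whole favored range, where it lies at least 2000 times below the benchmark normalization. The results at the reference point are collected in Table II.

**Table II.** Values of $n_\psi\bar\sigma_{e\psi}$ at the reference point, for $F=1$.

| Source | $n_\psi\bar\sigma_{e\psi}$ (cm$^{-1}$) |
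|---|---|
| Benchmark for the Xenon1T excess [3] | $3.2\times10^{-44}$ |
| Optimistic keV electron recoil reach, Eq. (7) | $3.5\times10^{-46}$ |
| LZ nuclear recoils, any kinetic mixing | $<3.4\times10^{-47}$ |
| LZ nuclear recoils, $q_z=1$ GeV | $<3.1\times10^{-49}$ |
| Borexino, hidden $U(1)$ realization | $<1.2\times10^{-47}$ |

***Discussion:—*** We first restore the mediator mass. Since $F$ decreases with $q$, each $\kappa$ in Table I remains valid when multiplied by $F^2(2p_{\min})$.

For light mediators it is better to use $F(q)\ge F(q_1)\,u_1/u$, and to repeat Eq. (15) with the weight $(1-u)^4/u^2$. For $u_2=0.56$ this weight gives $(I_0,I_1,I_2)=(6.563,\,3.292,\,2.766)$ and $D=1.115$. Equation (16) therefore holds with

$$\kappa=\max\left\{1.32\,F^2(107\ {\rm MeV}),\ 0.185\,F^2(37.7\ {\rm MeV})\right\}. \tag{27}$$

At the reference point, the LZ limit is stronger than Eq. (7) for $m_V\gtrsim70$ MeV, and it excludes the benchmark for $m_V\gtrsim12$ MeV.

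The Borexino limit weakens by at most $(1+2.93\,{\rm MeV}^2/m_V^2)^2$, and it remains stronger than Eq. (7) down to $m_V\simeq1$ MeV. For unequal hidden charges, the right side of Eq. (26) is multiplied by $(Q_\chi/Q_\psi)^2$.

We next consider momentum dependence omitted from Eq. (9). Under the normalized weight $W/I_0$ of the widest window,

$$\langle u\rangle=0.215,\qquad{\rm Var}\,u=0.01334,\qquad{\rm Var}\,t=0.2874,\qquad{\rm Cov}(t,u)=0.05976. \tag{28}$$

The squared correlation of $t$ and $u$ is $\rho^2=0.931$. There are three cases of interest.

(i) A muon coupling with $|g_\mu|\le|g_e|$ adds a term whose slope in $u$ is at most $q_0^2/5m_\mu^2=0.364$. By Eq. (14) and the triangle inequality, $\sqrt D$ falls by a fraction of at most $0.364\sqrt{{\rm Var}\,u/{\rm Var}\,t}<0.08$. Thus $\kappa$ falls by less than 16%.

(ii) A neutron skin allows $g_n$ to be tuned as well. We model the ratio of the neutron and charge form factors as $1-\beta u$, where $\beta\simeq0.3$ for a skin of 0.2 fm. As for isospin-violating DM [23], the spread of isotopes limits the cancellation. Natural xenon has $\langle N\rangle=77.4$ and ${\rm Var}\,N=4.61$. A least-squares fit of $t$ by a constant plus a multiple of $N(1-\beta u)$ multiplies $D$ by

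$$1-\frac{\rho^2\langle N\rangle^2\beta^2\,{\rm Var}\,u}{\langle N\rangle^2\beta^2\,{\rm Var}\,u+\langle(1-\beta u)^2\rangle\,{\rm Var}\,N}=0.40. \tag{29}$$

The LZ limit is then still four times stronger than Eq. (7).

(iii) Additional operators could supply an arbitrary $q^2$ term for each isotope. If this is also tuned, $D$ is multiplied by $1-\rho^2\simeq1/15$. The LZ limit becomes comparable to Eq. (7), and the benchmark remains excluded by a factor of 60.

Our limits refer to the flux at the detector. Without attenuation, the halo model and thermal annihilation cross section of Ref. [3] give $\Phi_\psi=1.2\times10^{-4}\,{\rm cm^{-2}s^{-1}}$ at the reference point. The LZ and Borexino limits then read $\bar\sigma_{e\psi}<8\times10^{-34}\,{\rm cm}^2$ and $\bar\sigma_{e\psi}<3\times10^{-34}\,{\rm cm}^2$. Laboratory searches for $V$ constrain $g_e$ separately and can be stronger for a given flux; we have not used them.

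The nuclear recoil bound requires the electron vector current. It does not apply to scalar or axial couplings, for which the one-photon loop vanishes [8].

***Conclusion:—*** We have shown that a fast particle coupled to the electron vector current has a minimum nuclear recoil cross section, Eq. (16), which no kinetic mixing can remove. For the on-shell mediator model with a contact interaction and $\psi$ momenta above 54 MeV, the LZ WIMP search then improves on the keV electron recoil reach by about an order of magnitude. The improvement is three orders of magnitude if the nuclear coupling vanishes at 1 GeV instead of being tuned. In the hidden $U(1)$ realization, the slow cascade is accompanied by a much brighter relativistic line, Eq. (23). Borexino data on this line improve on the keV reach by a factor of about 30 at the reference point, and exclude the benchmark normalization over the whole range favored by the Xenon1T fit.
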